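\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newenvironment{proof}{\noindent\textbf{Proof:} }{\hfill$\Box$\par\bigskip}

\newcommand{\e}{\mathrm{e}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathbf{L}}

\begin{document}

\title{A short proof of the quantization error bound for impulse control of Piecewise Deterministic Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
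This paper gives a short, self-contained proof of the error bound of de Saporta and Dufour for the approximation by quantization of an impulse control problem. It rests on one stability estimate for the cost of a single jump and one pointwise inequality in the jump time. The hypotheses are unchanged, the quantization terms are smaller, and the bound can be summed over the whole algorithm. The original statement needs two small corrections, which we make. An example shows that it is false without either of them.

\medskip
\noindent\textbf{Keywords}: Piecewise deterministic Markov processes, Impulse control, Quantization, Error bounds.

\medskip
\noindent\textbf{MSC classification}: 93E20, 60J25, 65C40.
\end{abstract}

\section{Introduction}

We give here a simpler proof of the main theorem of B.~de Saporta and F.~Dufour \cite[Theorem~5.23]{dSD}, and of its companion on the control set \cite[Theorem~5.11]{dSD}. These theorems bound the error of a numerical scheme for the impulse control of a piecewise deterministic Markov process (PDMP). All statement numbers, constants and comments refer to the arXiv version of \cite{dSD}.

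\bigskip

A PDMP, in the sense of M.~Davis \cite{davis}, follows a flow and jumps either at a random time or on reaching the boundary of its state space. In impulse control one may also pay to displace it. O.~Costa and M.~Davis \cite{CD} obtain the optimal discounted cost by iterating an operator $\mathcal L$ that looks ahead to the first jump or intervention. The scheme of \cite{dSD} makes this iteration computable: it restricts the intervention time to a grid, and quantizes the post-jump locations and inter-jump times.

\bigskip

The backward propagation of quantization errors through conditional expectations comes from V.~Bally and G.~Pag\`es \cite{BP}. For PDMP's the payoff is discontinuous in the jump time. This was dealt with by B.~de Saporta, F.~Dufour and K.~Gonzalez \cite{dSDG}, who keep the time grid away from the exit time, so that the true and quantized jump times seldom lie on opposite sides of a grid point. See R.~Avikainen \cite{avi} for sharp estimates of this kind under a bounded density. We use both the backward propagation and the margin before the exit time. In \cite{dSD} they are carried out through nineteen lemmas and a proposition, with separate estimates for five operators $F$, $H$, $I$, $J$, $K$. Later work \cite{dSDGe} quotes those regularity lemmas, and we know of no shorter proof.

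\bigskip

Our proof consists of three lemmas and a proposition, and uses no result of the papers above. It is shorter for three reasons.
\begin{enumerate}
\item The cost paid when no jump has occurred is treated as a \emph{number} $a$. All five operators are then replaced by one affine map $a\mapsto T_x(t,a)$, whose dependence on $x$ is found by a single differentiation (the classical Duhamel argument).
\item On each quantization cell this number is frozen. The quantized payoff is compared with one bounded function of the jump time, having one discontinuity. A tent function then controls this discontinuity and the atom at the exit time together. The intervention cost is never compared between two trajectories in this step.
\item The hypotheses on a pair of points are preserved when both points move along the flow. The Lipschitz estimate at time zero thus holds at all later times, and the regularity of the value functions needs none of the exponential constants of \cite[Proposition~A.11]{dSD}.
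\end{enumerate}

The proof in \cite{dSD} uses two facts that its hypotheses do not ensure. In Lemma~5.6 the last interval of the time grid is taken to be one step long, which requires the step to divide the exit time. In Lemma~5.18 the value functions are taken to be at most $C_f/\alpha$, the supremum of the running cost over the discount rate. This is true for both initializations recommended there, but not for all admissible ones. When the two facts hold, we obtain both theorems with their printed constants. We also cover all the other cases, with one remainder term added and $C_f/\alpha$ replaced by a valid bound. In that generality the printed inequality is false.

\bigskip

Sections~\ref{def}, \ref{quant} and \ref{imp} set out the process, its quantization and the control problem. The error bound is stated and proved in Section~\ref{approx}. Section~\ref{ex} shows that the two corrections are needed. The two regularity results are proved in the Appendix.

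\section{Definitions and assumptions}
\label{def}

Let $E\subset\RR^d$ be open, $\phi$ a continuous flow on $\RR^d$, $\lambda:\overline E\to\RR_+$ a measurable function, and $Q$ a Markov kernel on $\overline E$ with $Q(x,E\setminus\{x\})=1$. For a function $w$, we write $C_w$ for the supremum of $|w|$, $[w]$ for its Lipschitz constant, and
\[
w_x(s)=w(\phi(x,s))
\]
for its values along the trajectory from $x$. For $x\in E$, set
\[
t^*(x)=\inf\{t>0:\phi(x,t)\in\partial E\},\qquad \Lambda(x,t)=\int_0^t\lambda_x(s)\,ds.
\]
We only need the chain $(Z_n,S_n)$ of post-jump locations and inter-jump times, where $S_0=0$. Given the chain up to index $n$, with $Z_n=x$, the time $S_{n+1}$ has density $\lambda_x(s)\e^{-\Lambda(x,s)}$ on $[0,t^*(x))$ and its remaining mass at $t^*(x)$. Given also $S_{n+1}=s$, the law of $Z_{n+1}$ is $Q(\phi(x,s),\cdot)$. We write $\EE_x$ for the expectation when a pair $(Z',S)$ has this one-jump law from $x$.

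\bigskip

Let $\LL$ be the set of bounded measurable functions $w$ on $E$ for which there are finite constants such that, for all $x,y\in E$,
\begin{align}
|w_x(t)-w_y(t)|&\le[w]_1|x-y|, &&0\le t\le t^*(x)\wedge t^*(y),\label{L1}\\
|w_x(t)-w_x(s)|&\le[w]_2|t-s|, &&0\le s,t\le t^*(x),\label{L2}\\
|w_x(t^*(x))-w_y(t^*(y))|&\le[w]_*|x-y|.\label{L3}
\end{align}
Here $w_x(t^*(x))$ is understood as a left limit. Taking $t=0$ shows that $[w]\le[w]_1$. Our assumptions are those of \cite{dSD}.

\begin{assumption}
The function $t^*$ is bounded and Lipschitz. The function $\lambda$ is bounded and satisfies \eqref{L1} for $t<t^*(x)\wedge t^*(y)$, with a constant $[\lambda]_1$.
\end{assumption}

\begin{assumption}\label{HQ}
There is a constant $[Q]$ such that, for every $w\in\LL$, the function $Qw=\int w(y)Q(\cdot,dy)$ on $\overline E$ satisfies \eqref{L1} and \eqref{L3} with constants $[Q][w]_1$ and $[Q][w]_*$.
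\end{assumption}

\section{Quantization}
\label{quant}

Fix $p\ge1$ and start the chain from a deterministic point, assuming that it has finite moments of order $p$. Its quantization $(\h Z_n,\h S_n)$ is the nearest-neighbour projection of $(Z_n,S_n)$ on a finite subset of $E\times\RR_+$, with $\h Z_0=Z_0$. Let $\Gamma_n$ be the set of values that $\h Z_n$ takes with positive probability.

All we use is that $(\h Z_n,\h S_n)$ is a measurable function of $(Z_n,S_n)$. Hence, given $Z_n=x$ and $\h Z_n=z$, the pair $(Z_{n+1},S_{n+1})$ still has the one-jump law from $x$.

\section{Impulse control problem}
\label{imp}

The data are a discount rate $\alpha>0$, a running cost $f$, a finite control set $\UU=\{y^1,\dots,y^u\}\subset E$, and the cost $c(x,y)$ of moving the process from $x$ to $y\in\UU$.

\begin{assumption}
The function $f$ is nonnegative and belongs to $\LL$. The functions $c(\cdot,y)$, $y\in\UU$, are continuous on $\overline E$, take values in $[0,C_c]$, and satisfy \eqref{L1} and \eqref{L2} with constants $[c]_1$ and $[c]_2$.
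\end{assumption}

The other conditions imposed on $c$ in \cite{dSD} are not needed. For $\varphi:\UU\to\RR$, set
\[
M\varphi(x)=\min_{y\in\UU}\{c(x,y)+\varphi(y)\}.
\]
We shall often use the inequality $|\inf F_1-\inf F_2|\le\sup|F_1-F_2|$. It shows that $M\varphi$ satisfies \eqref{L1} and \eqref{L2} with constants $[c]_1$ and $[c]_2$, and that $|M\varphi-M\varphi'|\le\max_\UU|\varphi-\varphi'|$.

\bigskip

Let $w\in\LL$ be nonnegative. The following notation refers to this $w$:
\begin{gather*}
q=Qw,\qquad \beta_x(s)=\e^{-\alpha s-\Lambda(x,s)},\qquad \gamma=\alpha+C_\lambda,\\
B=\frac{C_f}{\alpha}\vee C_w,\qquad A=B+C_c,\qquad E_1=C_{t^*}[\lambda]_1+\gamma[t^*].
\end{gather*}
For $x\in E$, $t\in[0,\infty]$ and $a\ge0$, put $\bar t=t\wedge t^*(x)$ and
\begin{equation}\label{T}
T_x(t,a)=\underbrace{\int_0^{\bar t}\beta_xf_x\,ds}_{F(x,t)}
+\underbrace{\int_0^{\bar t}\beta_x\lambda_xq_x\,ds+\beta_x(\bar t)\,a}_{T^0_x(t,a)}.
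\end{equation}
This is the cost of running until time $\bar t$ and then paying $a$, unless a jump comes first, in which case one pays $w$ at the new location. As usual, $t=\infty$ stands for the decision not to intervene. Accordingly, define
\[
a_x(t)=(Mw)_x(\bar t)\in[0,C_c+C_w]\quad(t<\infty),\qquad a_x(\infty)=q_x(t^*(x))\in[0,C_w],
\]
and
\[
J(x,t)=T_x(t,a_x(t)),\qquad \mathcal Lw(x)=\inf_{t\in[0,\infty]}J(x,t).
\]
In \cite{dSD}, $J(x,t)$ is written $J(Mw,w)(x,t)$ for finite $t$, and $J(x,\infty)$ is written $Kw(x)$.

\bigskip

Fix a horizon $N$ and a nonnegative $g\in\LL$. The value functions are $v_N=g$ and $v_n=\mathcal Lv_{n+1}$ for $0\le n<N$. By Proposition~\ref{reg},
\begin{equation}\label{vn}
v_n\in\LL,\qquad 0\le v_n\le \frac{C_f}{\alpha}\vee C_g.
\end{equation}
In \cite{dSD} one takes $g\ge h$, where $h$ is the cost of never intervening, so that $0\le h\le C_f/\alpha$. Then $v_0$ tends to the optimal cost as $N\to\infty$ \cite[Proposition~4]{CD}. This motivates the scheme but is not used below.

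\section{Approximation of the value function}
\label{approx}

The goal is to compute $v_0(x_0)$ for a given $x_0\in E$. We first discretize time, then describe the scheme of \cite{dSD} and bound its error.

\subsection{Time discretization}

\begin{definition}
For $z\in E$, choose $\Delta(z)\in(0,t^*(z))$ and write $t^*(z)=m\Delta(z)+R(z)$, with $m$ an integer and $0\le R(z)<\Delta(z)$. Set
\[
G(z)=\{0,\Delta(z),\dots,(m-1)\Delta(z)\},\qquad \overline G(z)=G(z)\cup\{\infty\}.
\]
\end{definition}
The distance from the last point of $G(z)$ to $t^*(z)$ is thus $\Delta(z)+R(z)$.

\begin{lemma}\label{time}
Let $w\in\LL$ be nonnegative and $D^2=\alpha B+C_wC_\lambda+[c]_2+\gamma(C_c+C_w)$. For all $z\in E$,
\[
0\le\min_{t\in\overline G(z)}J(z,t)-\mathcal Lw(z)\le D^2\Delta(z)+[c]_2R(z).
\]
\end{lemma}

\begin{proof}
Drop $z$ from the notation. As $J$ is constant on $[t^*,\infty)$, it suffices to match each $t\in[0,t^*]$ with a point of $\overline G$ whose cost is at most $J(t)+D^2\Delta+[c]_2R$. Let $s$ be the last point of $G$ in $[0,t]$, so that $t-s\le\Delta+R\le2\Delta$. The integrands in \eqref{T} are nonnegative and $\beta$ is $\gamma$-Lipschitz, hence
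\[
J(s)-J(t)\le\beta(s)a(s)-\beta(t)a(t)\le\big([c]_2+\gamma a(t)\big)(t-s).
\]
The point $s$ is therefore suitable if $t-s\le\Delta$. It is also suitable if $a(t)\le C_w$, because $[c]_2+2\gamma C_w\le D^2$. In the remaining case, $t^*-t<\Delta$ and $a(t)>C_w$, and we use the point $\infty$. Since $\lambda\beta\le-\beta'$,
\[
J(\infty)-J(t)\le C_f\Delta+C_w\Big(\int_t^{t^*}\lambda\beta+\beta(t^*)-\beta(t)\Big)\le C_f\Delta\le D^2\Delta,
\]
as required.
\end{proof}

\subsection{The scheme and its error}

Put $y^0=x_0$. For $0\le i\le u$, a superscript $i$ refers to the chain started from $y^i$ and to its quantization. Let $\h w$ be a function on $\Gamma^i_{n+1}$ and $\widetilde w$ a function on $\UU$. For $z\in\Gamma^i_n$ and $t\in\overline G(z)$, set
\begin{align}
\h J(z,t)=F(z,t)+\EE\Big[&\e^{-\alpha\h S^i_{n+1}}\,\h w(\h Z^i_{n+1})\mathbf 1_{\{\h S^i_{n+1}<t\}}\nonumber\\
&+\e^{-\alpha t}(M\widetilde w)_z(t)\mathbf 1_{\{\h S^i_{n+1}\ge t\}}\,\Big|\,\h Z^i_n=z\Big],\label{Jhat}
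\end{align}
the second term in the expectation being absent for $t=\infty$. Let $\h L^i_{n+1}(\widetilde w,\h w)(z)=\min_{t\in\overline G(z)}\h J(z,t)$.

\begin{definition}
The run $(i,k)$ is the backward recursion
\[
\h v^{i,k}_N=g,\qquad \h v^{i,k}_{k+n}=\h L^i_{n+1}\big(\widetilde v_{k+n+1},\h v^{i,k}_{k+n+1}\big)\ \text{ on }\Gamma^i_n,\qquad 0\le n<N-k.
\]
Start with $\widetilde v_N=g$ on $\UU$. For $k=N-1,\dots,1$, perform the runs $(i,k)$, $1\le i\le u$, and set $\widetilde v_k(y^i)=\h v^{i,k}_k(y^i)$. Finally perform the run $(0,0)$ and return $\h v^{0,0}_0(x_0)$.
\end{definition}

Theorem~5.23 of \cite{dSD} concerns the run $(0,0)$, and Theorem~5.11 the other runs. To treat them together, fix a run $(i,k)$ and a step $0\le n<N-k$, and abbreviate
\[
v=v_{k+n},\quad \h v=\h v^{i,k}_{k+n},\quad w=v_{k+n+1},\quad \h w=\h v^{i,k}_{k+n+1},\quad \widetilde w=\widetilde v_{k+n+1}.
\]
Write $(Z,Z',S)=(Z^i_n,Z^i_{n+1},S^i_{n+1})$, and likewise with hats. The errors involved are
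\begin{gather*}
\delta=|v(Z)-\h v(\h Z)|,\qquad \delta'=|w(Z')-\h w(\h Z')|,\qquad \widetilde\delta=\max_\UU|w-\widetilde w|,\\
\varepsilon_Z=\|Z-\h Z\|_p,\qquad \varepsilon_S=\|S-\h S\|_p.
\end{gather*}

\begin{theorem}\label{main}
For every $0<\eta\le\min_{\Gamma^i_n}\Delta$ and every $\rho\ge\widetilde\delta$,
\[
\|\delta\vee\rho\|_p\le\|\delta'\vee\rho\|_p+\mathcal E^{i,k}_n,
\]
where
\begin{align*}
\mathcal E^{i,k}_n&=([v]+\ell)\varepsilon_Z+\alpha B\varepsilon_S
+A\Big(\frac{[t^*]\varepsilon_Z+\varepsilon_S}{\eta}+C_\lambda\eta\Big)
+D^2\|\Delta(\h Z)\|_p+[c]_2\|R(\h Z)\|_p,\\
\ell&=[Q][w]_1\frac{C_\lambda}{\alpha}+BE_1+\big\{[Q][w]_*\vee C_cE_1\big\}.
\end{align*}
\end{theorem}

Before proving this, we check that it contains the original bounds. The constants of \cite{dSD}, with $B$ in place of $C_f/\alpha$, are $D^2$ and
\begin{align*}
D^1&=[v]+[Q][w]_1\frac{C_\lambda}{\alpha}+B(E_1+E_2)\\
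&\quad+\big\{[Q][w]_*+2E_3\big\}\vee\big\{2([c]_1+[c]_2[t^*])+C_cE_1+\alpha[t^*]C_c+\alpha[t^*]B\big\},\\
D^3&=(2B+C_c)C_\lambda,\qquad D^4=2[t^*](2B+C_c),\qquad D^5=2(2B+C_c),
\end{align*}
where $E_2=C_\lambda[t^*]+[\lambda]_1(1+C_\lambda C_{t^*})/\alpha$ and $E_3=([f]_1+C_fC_{t^*}[\lambda]_1)/\alpha+C_f[t^*]$. Let also $d^1$ be $D^1$ without the term $\alpha[t^*]B$, and $d^4=B(1+[t^*])+C_c[t^*]$.

\begin{corollary}\label{orig}
Suppose that $\eta_0=\sqrt{(D^4\varepsilon_Z+D^5\varepsilon_S)/D^3}<\min_{\Gamma^i_n}\Delta$. Then
\begin{align*}
\|\delta\|_p\le{}&\|\delta'\|_p+\widetilde\delta+D^1\varepsilon_Z+\alpha B\varepsilon_S+D^2\|\Delta(\h Z)\|_p\\
&+2\sqrt{D^3(D^4\varepsilon_Z+D^5\varepsilon_S)}+[c]_2\|R(\h Z)\|_p.
\end{align*}
The same statement holds with $(d^1,d^4)$ in place of $(D^1,D^4)$.
\end{corollary}

\begin{proof}
By inspection, $[v]+\ell\le d^1\le D^1$, $A[t^*]\le d^4\wedge D^4$, $A\le D^5$ and $AC_\lambda\le D^3$. Apply Theorem~\ref{main} with $\rho=\widetilde\delta$ and $\eta=\eta_0$, or let $\eta\downarrow0$ if $\eta_0=0$.
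\end{proof}

\begin{remark}
Suppose that $C_w\le C_f/\alpha$, which by \eqref{vn} holds for $g=h$ and for $g=C_f/\alpha$. Suppose also that the steps divide the exit times, or that $[c]_2=0$. Then $B=C_f/\alpha$ and the term in $R$ vanishes. Theorem~5.23 of \cite{dSD} is the first bound of Corollary~\ref{orig}, weakened by adding $3[w]\|Z'-\h Z'\|_p+C_f\varepsilon_S$ on the right. Theorem~5.11 is the second, weakened by adding $2[w]\|Z'-\h Z'\|_p$.
\end{remark}

\begin{remark}
The parameter $\rho$ makes the bound telescope. Let $\rho_k=\max_{j\ge k}\max_\UU|v_j-\widetilde v_j|$ and $\Sigma^{i,k}=[g]\|Z^i_{N-k}-\h Z^i_{N-k}\|_p+\sum_n\mathcal E^{i,k}_n$. Taking $\rho=\rho_{k+1}$ throughout the run $(i,k)$ gives $|v_k(y^i)-\h v^{i,k}_k(y^i)|\le\rho_{k+1}+\Sigma^{i,k}$. Since $\rho_N=0$, it follows that
\[
|v_0(x_0)-\h v^{0,0}_0(x_0)|\le\Sigma^{0,0}+\sum_{k=1}^{N-1}\max_{1\le i\le u}\Sigma^{i,k}.
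\]
\end{remark}

\subsection{Proof of the error bound}

We compare $J$ and $\h J$ by means of a random variable that does not depend on the decision $t$:
\[
\xi=\ell|Z-\h Z|+\alpha B|S-\h S|+A\Big(\frac{[t^*]|Z-\h Z|+|S-\h S|}{\eta}+C_\lambda\eta\Big).
\]

\begin{lemma}\label{key}
For all $z\in\Gamma^i_n$ and $t\in\overline G(z)$,
\[
|J(z,t)-\h J(z,t)|\le\EE\big[(\delta'\vee\rho)+\xi\,\big|\,\h Z=z\big].
\]
\end{lemma}

\begin{proof}
Freeze the number $a=a_z(t)$, and consider the payoff as a function of the jump time,
\[
Y(s)=\e^{-\alpha s}w(Z')\mathbf 1_{\{s<t\}}+\e^{-\alpha t}a\,\mathbf 1_{\{s\ge t\}}\in[0,A].
\]
The variable averaged in \eqref{Jhat} is within $\delta'\vee\rho$ of $Y(\h S)$, and $F(z,t)$ cancels in $J-\h J$. Conditioning further on $Z=x$ as in Section~\ref{quant}, we are left to prove that
\begin{equation}\label{goal}
\big|T^0_z(t,a)-\EE_xY(\h S)\big|\le\EE_x\xi,
\end{equation}
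where $(Z,\h Z)=(x,z)$ in $\xi$.

If $t^*(x)<t<\infty$, then $[t^*]|x-z|\ge t^*(z)-t\ge\eta$, so that $\xi\ge A$. Both terms on the left of \eqref{goal} lie in $[0,A]$, the first by Lemma~\ref{stab}(a), and we are done.

Otherwise, the one-jump law gives $\EE_xY(S)=T^0_x(t,a)$ if $t\le t^*(x)$, and $\EE_xY(S)=T^0_x(\infty,a_x(\infty))$ if $t=\infty$. In the first case $a\le B+C_c$. In the second, $a\le B$ and $|a-a_x(\infty)|\le[Q][w]_*|x-z|$. In both, Lemma~\ref{stab}(c) yields
\begin{equation}\label{move}
\big|T^0_z(t,a)-\EE_xY(S)\big|\le\ell|x-z|.
\end{equation}
To pass from $S$ to $\h S$, let $\chi(s)=(1-|s-t|/\eta)^+$, with $\chi=0$ if $t=\infty$. Then
\begin{equation}\label{tent}
|Y(S)-Y(\h S)|\le\alpha B|S-\h S|+A\Big(\frac{|S-\h S|}{\eta}+\chi(S)\Big).
\end{equation}
Indeed, $Y$ is $\alpha B$-Lipschitz on $[0,t)$ and constant on $[t,\infty)$. If $S$ and $\h S$ are not in the same one of these intervals, then $|S-t|\le|S-\h S|$ and the last bracket is at least $1$.

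The tent $\chi$ has integral at most $\eta$, is $1/\eta$-Lipschitz and vanishes at $t^*(z)$. Apart from its atom at $t^*(x)$, the law of $S$ has a density bounded by $C_\lambda$. Hence
\[
\EE_x\chi(S)\le C_\lambda\eta+\chi(t^*(x))\le C_\lambda\eta+\frac{[t^*]|x-z|}{\eta}.
\]
Together with \eqref{move} and \eqref{tent}, this gives \eqref{goal}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}:}
Go from $v(Z)$ to $v(\h Z)$, then to the minimum of $J(\h Z,\cdot)$ on $\overline G(\h Z)$, then to the minimum $\h v(\h Z)$ of $\h J(\h Z,\cdot)$ on the same set. By Lemmas~\ref{time} and \ref{key},
\[
\delta\le[v]|Z-\h Z|+D^2\Delta(\h Z)+[c]_2R(\h Z)+\EE\big[(\delta'\vee\rho)+\xi\,\big|\,\h Z\big].
\]
The right side is at least $\rho$, so it also bounds $\delta\vee\rho$. Take $L_p$ norms, using that conditional expectation is a contraction.
\hfill$\Box$

\section{Example}
\label{ex}

We show that neither the term in $R$ nor the change from $C_f/\alpha$ to $B$ can be omitted. Let $E=(-1,3)$, $\phi(x,t)=x+t$, $\lambda\equiv\kappa>0$, and let $Q(x,\cdot)$ be uniform on $(0,1)$. Take
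\[
N=1,\qquad x_0=2,\qquad \UU=\{2\},\qquad g(x)=4\vee\big(5\wedge(6-x)\big),\qquad \Delta(x_0)=3/5.
\]
Then $t^*(x_0)=1$, $G(x_0)=\{0\}$, $R(x_0)=2/5$, $Qg=5$ and $g(2)=4$. With either choice of costs below, all the assumptions of \cite{dSD} hold for small $\kappa$.

For fixed $\kappa$, let the quantization error of $(Z_1,S_1)$ tend to zero. The condition on $\Delta$ in \cite[Theorem~5.23]{dSD} is eventually met, and the output of the scheme tends to $J(x_0,0)\wedge J(x_0,\infty)$. The printed inequality would therefore imply
\begin{equation}\label{false}
\big(J(x_0,0)\wedge J(x_0,\infty)\big)-v_0(x_0)\le\tfrac35\big(C_f+5\kappa+[c]_2+(C_c+5)(\kappa+\alpha)\big).
\end{equation}

First take $\alpha=\kappa$, $f(x)=\kappa(4+(-x)^+)$ and $c(x,2)=2-x/2$. The process never leaves $[0,3)$ once there, so $h=4$ on that set, and $h\le g\le5=C_f/\alpha$ on $E$. As $\kappa\to0$, $J(x_0,t)\to5-t/2$ uniformly on $[0,1]$, and $J(x_0,\infty)\to5$. The two sides of \eqref{false} tend to $1/2$ and $3/10$. The deficit $1/5$ is exactly $[c]_2R(x_0)$.

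Next take $\alpha=\ln(5/4)$ and $f\equiv c\equiv\kappa$. Now $[c]_2=0$, but $g>h=C_f/\alpha$. As $\kappa\to0$, $J(x_0,t)\to4\e^{-\alpha t}$ uniformly on $[0,1]$, and $J(x_0,\infty)\to4$. The left side of \eqref{false} tends to $4/5$, and the right side to $3\alpha<3/4$.

\appendix
\section{Lipschitz continuity results}

Throughout, $w\in\LL$ is nonnegative. Call two points $x,y\in E$ \emph{$r$-close} if
\[
(x,y)=(\phi(x',\theta),\phi(y',\theta))\quad\text{for some }x',y'\in E\text{ with }|x'-y'|\le r,\quad 0\le\theta<t^*(x')\wedge t^*(y').
\]
In particular, any $x,y$ are $|x-y|$-close. Moving along the flow shifts both trajectories and both exit times by $\theta$, and leaves the exit points unchanged. Thus, for an $r$-close pair, all our assumptions on $t^*$, $\lambda$, $Q$, $f$ and $c$ hold with $r$ in place of $|x-y|$.

\subsection{Lipschitz properties of the operator $T$}

Splitting the integrals in \eqref{T} at time $s$ gives the usual dynamic programming identity (compare \cite[Lemma~A.10]{dSD})
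\begin{equation}\label{flow}
T_x(s+t,a)=T_x\big(s,T_{\phi(x,s)}(t,a)\big),\qquad 0\le s<t^*(x),\quad t\in[0,\infty].
\end{equation}

\begin{lemma}\label{stab}
Let $x\in E$ and $a,b\ge0$.
\begin{enumerate}
\item[(a)] For all $t\in[0,\infty]$, $0\le T_x(t,a)\le B\vee a$.
\item[(b)] The function $T_x(\cdot,a)$ is $\gamma(B\vee a)$-Lipschitz, and $T_x(0,a)=a$.
\item[(c)] If $x,y$ are $r$-close, then for all $t\in[0,\infty]$,
\[
|T_x(t,a)-T_y(t,b)|\le|a-b|+\Big(\frac{[f]_1+C_\lambda[Q][w]_1}{\alpha}+(B\vee a)E_1\Big)r.
\]
\end{enumerate}
The same holds for $T^0$, with $0$ in place of $[f]_1$.
\end{lemma}

\begin{proof}
Almost everywhere on $[0,t^*(x)]$, we have $\beta_x'=-(\alpha+\lambda_x)\beta_x$ and $0\le f_x+\lambda_xq_x\le(\alpha+\lambda_x)B$. Hence $0\le T_x(t,a)\le(1-\beta_x(\bar t))B+\beta_x(\bar t)a$, which gives (a). Moreover,
\[
\partial_tT_x(t,a)=\beta_x\big(f_x+\lambda_xq_x-(\alpha+\lambda_x)a\big).
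\]
The bracket is a difference of two numbers in $[0,\gamma(B\vee a)]$, which gives (b).

In (c) we may assume $b=a$, since $\beta_y\le1$. Replacing $t$ by $\tau=t\wedge t^*(x)\wedge t^*(y)$ changes at most one of the two terms, and by (b) the change is at most $\gamma(B\vee a)[t^*]r$. Set $U(s)=T_{\phi(y,s)}(\tau-s,a)$ for $0\le s<\tau$, and $U(\tau)=a$. By (a), $0\le U\le B\vee a$. By \eqref{flow}, $T_y(s,U(s))$ is constant, so $U$ is absolutely continuous and $U'=(\alpha+\lambda_y)U-f_y-\lambda_yq_y$.

Now follow the trajectory of $x$ until time $s$, and that of $y$ afterwards. The resulting cost $T_x(s,U(s))$ goes from $T_y(\tau,a)$ at $s=0$ to $T_x(\tau,a)$ at $s=\tau$, with derivative
\[
\beta_x\big(f_x-f_y+\lambda_x(q_x-q_y)+(\lambda_x-\lambda_y)(q_y-U)\big).
\]
In absolute value this is at most $\e^{-\alpha s}([f]_1+C_\lambda[Q][w]_1)r+(B\vee a)[\lambda]_1r$. Integrating over $[0,\tau]$ proves (c). The whole argument applies with $f=0$ and the same $B$, which is the case of $T^0$.
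\end{proof}

\subsection{Lipschitz properties of the operator $\mathcal L$}

\begin{proposition}\label{reg}
The function $v=\mathcal Lw$ belongs to $\LL$, and $0\le v\le B$.
\end{proposition}

\begin{proof}
By Lemma~\ref{stab}(a), $0\le J\le A$ and $v\le J(\cdot,\infty)\le B$. If $x,y$ are $r$-close, then $|a_x(t)-a_y(t)|$ is at most $([c]_1+[c]_2[t^*])r$ for finite $t$, and at most $[Q][w]_*r$ for $t=\infty$. Lemma~\ref{stab}(c) thus bounds $\sup_t|J(x,t)-J(y,t)|$, and hence $|v(x)-v(y)|$, by a constant times $r$. By the definition of closeness, this is \eqref{L1} before the exit times. In particular $v$ is continuous.

Next let $y=\phi(x,s)$ with $0\le s<t^*(x)$. We use Lemma~\ref{stab}(b) twice. If $t\ge s$, then $J(x,t)=T_x(s,J(y,t-s))$ by \eqref{flow}, and this is within $\gamma As$ of $J(y,t-s)$. If $t<s$, then $J(x,t)$ is within $\gamma As$ of $a_x(t)$, which is within $[c]_2s$ of $a_x(s)=J(y,0)$. Since $t\mapsto(t-s)^+$ maps $[0,\infty]$ onto itself, taking infima gives
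\[
|v(x)-v(y)|\le(\gamma A+[c]_2)s.
\]
This is \eqref{L2} before the exit time. The left limits at the exit times therefore exist, and \eqref{L1} and \eqref{L2} extend to them. Finally, comparing two trajectories at time $t^*(x)\wedge t^*(y)$ gives \eqref{L3} with constant $[v]_1+[v]_2[t^*]$.
\end{proof}

\end{document}
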